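\documentclass[12pt,twoside]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}

\newenvironment{Prf}[1][]{\par\bigskip\noindent\textbf{Proof of #1}\par\nobreak\smallskip\noindent\ignorespaces}{\hfill$\Box$\par}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the non-absorption criterion for defective Galton-Watson processes in a varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Galton-Watson processes whose offspring distributions depend on the generation and may be defective, so that the process can be absorbed either at $0$ or at a graveyard state $\Delta$. Kersting and Minuesa showed that such a process converges almost surely and, under a regularity condition, they determined when it escapes absorption with positive probability. We give short and self-contained proofs of both theorems. The non-absorption criterion is derived from the concavity of the generating functions and Jensen's inequality, with no coupling, no martingale and no result on non-defective processes. The convergence theorem, which contains that of Church and Lindvall, is derived from the pigeonhole principle and L\'evy's zero-one law.
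\end{abstract}

\section{Introduction}\label{sec:intro}

Defective Galton-Watson processes in a varying environment (DGWPVEs) were introduced by Kersting and Minuesa \cite{KM}, following the study of the constant environment in \cite{SM}. In these models an individual of generation $n-1$ has $k$ children with probability $f_n[k]$, and these weights may add up to less than one. The missing mass is the probability that the individual sends the whole population to a graveyard state $\Delta$, which may stand for the first appearance of a mutation. In a constant defective environment the process ends at $0$ or at $\Delta$ almost surely. In a varying environment it may avoid both states, and the main theorem of \cite{KM} (Theorem~\ref{thm:explosion} below) says exactly when this is possible.

The proof in \cite{KM} couples the process with a non-defective branching process in a varying environment (BPVE), and then applies two theorems of Kersting \cite{Kersting}. One is an extinction criterion, which extends work of Agresti \cite{Agresti}. The other states that the limit of the normalised BPVE is positive almost surely on survival. Most of the work lies in these two theorems, which involve the so-called shape function, the second moments of the process and its martingale limit. The convergence theorem of \cite{KM} (Theorem~\ref{thm:Z-infty} below) is reduced by the same coupling to a theorem of Lindvall \cite{Lindvall}, which in turn rests on the analysis of Church \cite{Church}. A shorter treatment of the Church-Lindvall theorem is given in \cite[Theorem 1.4]{KV}. Recently Iyer \cite{Iyer} obtained it without Church's result, for possibly defective distributions, as an application of a characterisation of growth scales. Explicitly solvable DGWPVEs are studied in \cite{SZ}.

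In this paper we prove both theorems directly, under the hypotheses of \cite{KM}. For an individual of generation $k$, we consider the probability that its family reaches $\Delta$ and the probability that its family does not die out. These two sequences solve the same concave recursion, and absorption is certain precisely when they coincide. Concavity is then used twice. First, the difference of the two sequences is a subsolution of the recursion with the defect removed, which gives two of the three conditions in the criterion. Second, a comparison of two chords shows that the smaller sequence is negligible with respect to that difference, which gives the third. The last observation is what makes the martingale limit unnecessary. For the convergence theorem we note that, if a population is likely to shrink to a fixed size, then its extinction cannot be too unlikely.

Several of our tools are known. Iterating linear fractional bounds is Agresti's method \cite{Agresti}, and survival of a BPVE is characterised through the recursion of generating functions in \cite{BRZ}. The inequalities in Lemma~\ref{lem:bounds} are a reformulation of \cite[Lemma 1]{Kersting}; we include a proof of a few lines. The contribution of this paper is the way the theorems are deduced from these tools. Apart from standard facts such as Jensen's inequality and L\'evy's zero-one law, no result is used without proof. The estimates of \cite{KM} on the absorption time and on the conditioned process are not considered here.

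The rest of the paper consists of two sections and an appendix. Section~\ref{sec:model} defines the process and the two sequences just mentioned. Section~\ref{sec:results} states and discusses the results. All proofs are given in the appendix.

\section{Description of the model}\label{sec:model}

Write $\N_\Delta=\N_0\cup\{\Delta\}$, and let $\{X_{nj}:n,j\in\N\}$ be independent $\N_\Delta$-valued random variables with
\[
P[X_{nj}=k]=f_n[k],\quad k\in\N_0,\qquad P[X_{nj}=\Delta]=\delta_n=1-f_n(1),
\]
where $f_n(s)=\sum_{k\ge0}f_n[k]s^k$, $s\in[0,1]$. The {\it DGWPVE $v=\{f_n\}_{n\in\N}$} is the Markov chain
\[
Z_0=1,\qquad Z_n=\sum_{j=1}^{Z_{n-1}}X_{nj},\quad n\in\N,
\]
where a sum equals $\Delta$ if its upper limit or one of its terms does. As in \cite{KM}, we always assume that $0<f_n'(1)<\infty$, and we put
\[
\mu_0=1,\qquad \mu_n=\prod_{i=1}^n f_i'(1),\quad n\in\N.
\]
The value $\Delta$ contributes nothing to expectations, and events such as $\{X_{n1}\ge1\}$ do not include it. The hitting times of $0$ and $\Delta$ are denoted by $\tau_0$ and $\tau_\Delta$, and $\tau_a=\tau_0\wedge\tau_\Delta$.

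By a {\it family founded in generation $k$} we mean the process started from one individual in that generation. Its size in generation $n\ge k$ has generating function $f_{k,n}=f_{k+1}\circ\cdots\circ f_n$, where $f_{n,n}(s)=s$. Let $\F_k=\sigma(Z_0,\ldots,Z_k)$. Given $\F_k$, and provided that $Z_k\neq\Delta$, the process continues as the sum of $Z_k$ independent families founded in generation $k$.

It is convenient to work with
\[
h_n(x)=1-f_n(1-x),\qquad h_{k,n}(x)=1-f_{k,n}(1-x)=h_{k+1}\circ\cdots\circ h_n(x).
\]
These maps of $[0,1]$ into itself are continuous, concave and strictly increasing, and $h_n(0)=\delta_n$. A family founded in generation $k$ is at $\Delta$ in generation $n$ with probability $h_{k,n}(0)$, and it is not at $0$ with probability $h_{k,n}(1)$. Hence
\[
x_k=\lim_{n\to\infty}h_{k,n}(0),\qquad y_k=\lim_{n\to\infty}h_{k,n}(1),\qquad d_k=y_k-x_k
\]
are, respectively, the probabilities that the family reaches $\Delta$, that it never reaches $0$, and that it is never absorbed. By continuity,
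\begin{equation}\label{eq:orbit}
x_k=h_{k,n}(x_n),\qquad y_k=h_{k,n}(y_n),\qquad 0\le k\le n.
\end{equation}
Since $h_{0,n}$ is strictly increasing, we have for every $n\in\N_0$
\begin{equation}\label{eq:gap}
P[\tau_a=\infty]=d_0>0\qquad\Leftrightarrow\qquad d_n>0.
\end{equation}

\section{Results on absorption and explosion}\label{sec:results}

We keep the numbering of \cite{KM}. The first result needs no regularity assumption.

\begin{thm}\label{thm:Z-infty}
Every DGWPVE $\{Z_n\}_{n\in\N_0}$ converges a.s.\ to a random variable $Z_\infty$ with values in $\N_\Delta\cup\{\infty\}$, and
\[
P[0<Z_\infty<\infty]>0\qquad\Leftrightarrow\qquad\sum_{n=1}^\infty(1-f_n[1])<\infty.
\]
\end{thm}

When all the defects vanish, this is the Church-Lindvall theorem. We now come to the main result, whose proof does not depend on Theorem~\ref{thm:Z-infty}.

\begin{thm}\label{thm:explosion}
Suppose that, for some $c>0$ and all $n\in\N$,
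\begin{equation}\label{eq:cond}
E[X_{n1}^2;X_{n1}\ge2]\le c\,E[X_{n1};X_{n1}\ge2]\,E[X_{n1}\mid X_{n1}\ge1].
\end{equation}
Then $P[\tau_a=\infty]>0$ if and only if
\begin{equation}\label{eq:criterion}
\inf_{n\in\N}\mu_n>0,\qquad\sum_{n=1}^\infty\delta_n\mu_{n-1}<\infty\qquad\text{and}\qquad\sum_{n=1}^\infty\frac{f_n''(1)}{f_n'(1)\mu_n}<\infty.
\end{equation}
\end{thm}

Condition \eqref{eq:cond} is due to Kersting \cite{Kersting}. Its last factor equals $f_n'(1)/(f_n(1)-f_n(0))$. Including $\Delta$ in the conditioning event would only make the hypothesis more restrictive.

\begin{rem}
The proof shows that \eqref{eq:criterion} implies $P[\tau_a=\infty]>0$ even when \eqref{eq:cond} fails. The converse does need a hypothesis, as one sees from an ordinary supercritical Galton-Watson process with infinite variance. The proof also gives a meaning to the first series: if \eqref{eq:cond} and \eqref{eq:criterion} hold, then for all large $k$
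\[
\mu_kx_k\le\sum_{n>k}\delta_n\mu_{n-1}\le3\mu_kx_k.
\]
\end{rem}

In \cite{KM} the growth rate on the non-absorption set is taken from \cite[Theorem 2]{Kersting}, and it is an ingredient of the proof of Theorem~\ref{thm:explosion}. Here the order is reversed, and the growth rate follows from the estimates in our proof.

\begin{cor}\label{cor:growth}
If \eqref{eq:cond} holds and $P[\tau_a=\infty]>0$, then $Z_n/\mu_n$ converges to a finite and strictly positive limit a.s.\ on $\{\tau_a=\infty\}$.
\end{cor}

\appendix
\section*{Appendix}

We begin with two bounds for a single generating function, to be used for Theorem~\ref{thm:explosion}. They are those of \cite[Lemma 1]{Kersting}, applied to $f/f(1)$, and the lower one goes back to \cite{Agresti}. The estimate \eqref{eq:monomial} also occurs, in another form, in the proof given in \cite{Kersting}. We replace the likelihood ratio comparisons of that proof by a pairing of terms and Jensen's inequality.

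\begin{lem}\label{lem:bounds}
Let $f$ be a possibly defective generating function with $0<m=f'(1)<\infty$ and $f''(1)<\infty$. Put $B=f''(1)/m$ and $M=m/(f(1)-f(0))$. Then
\[
\frac{mx}{1+Bx}\le f(1)-f(1-x)\le\frac{mx}{1+(M-1)x/2},\qquad x\in[0,1].
\]
\end{lem}

\begin{Prf}[Lemma \ref{lem:bounds}]
For $s=1-x$ and $k\ge1$ we have $kx-(1-s^k)=x\sum_{j=1}^{k-1}(1-s^j)$. Each term of this sum is at most $1-s^k$, while $(1-s^j)+(1-s^{k-j})\ge1-s^k$. So the sum lies between $(k-1)(1-s^k)/2$ and $(k-1)(1-s^k)$, which gives
\begin{equation}\label{eq:monomial}
\frac{kx}{1+(k-1)x}\le1-s^k\le\frac{kx}{1+(k-1)x/2}.
\end{equation}
Multiply by $f[k]$, sum over $k\ge1$ and apply Jensen's inequality on both sides. On the left, $t\mapsto1/(1+(t-1)x)$ is convex on $[1,\infty)$, and the distribution with weights $kf[k]/m$ has mean $1+B$. On the right, $t\mapsto t/(1+(t-1)x/2)$ is concave on $[1,\infty)$, and the distribution with weights $f[k]/(f(1)-f(0))$, $k\ge1$, has mean $M$.
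\end{Prf}

\begin{Prf}[Theorem \ref{thm:Z-infty}]
We use L\'evy's zero-one law: $P[A\mid\F_n]\to1_A$ a.s.\ for every event $A\in\sigma(Z_0,Z_1,\ldots)$.

Fix $j\in\N$, and let $A_j$ be the event that $Z_n=j$ for infinitely many $n$. If $j<Z_n<\infty$, divide the $Z_n$ families founded in generation $n$ into $j+1$ groups, each with at least $\lfloor Z_n/(j+1)\rfloor\ge Z_n/(2j+2)$ members. The process can return to $j$ only if some group dies out entirely. Since $P[\tau_0<\infty\mid\F_n]=(1-y_n)^{Z_n}$, it follows that
\[
P[A_j\mid\F_n]\le(j+1)\,P[\tau_0<\infty\mid\F_n]^{1/(2j+2)}\qquad\text{on }\{j<Z_n<\infty\}.
\]
Almost surely on $A_j$, the left-hand side tends to $1$ and the right-hand side to $0$, so that $Z_n\le j$ eventually. A path which is not absorbed and does not tend to $\infty$ belongs to $A_j$ for $j=\liminf_nZ_n$. This proves the a.s.\ convergence.

Suppose that $\sum_n(1-f_n[1])<\infty$, and choose $k$ with $\prod_{n>k}f_n[1]>0$. As all $f_n'(1)$ are positive, $P[Z_k=j]>0$ for some $j\in\N$. Then $P[Z_\infty=j]\ge P[Z_k=j]\prod_{n>k}f_n[1]^j>0$.

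Conversely, suppose that $P[Z_\infty=j]>0$ for some $j\in\N$, and put $\pi_n=P[X_{n1}+\cdots+X_{nj}=j]$. Then $\prod_{n>k}\pi_n>0$ for some $k$, so $\sum_n(1-\pi_n)<\infty$. Let $i_n\in\N_0$ maximise $f_n[\,\cdot\,]$. Conditioning on all the summands but one gives $\pi_n\le f_n[i_n]$. If $i_n\neq1$, then $1-\pi_n\ge f_n[i_n]^j\ge\pi_n^j$, which is false for large $n$ because $\pi_n\to1$. Hence $\pi_n\le f_n[1]$ eventually, and $\sum_n(1-f_n[1])<\infty$.
\end{Prf}

\begin{Prf}[Theorem \ref{thm:explosion}]
Write
\[
\eta_n=\frac{f_n''(1)}{f_n'(1)\mu_n},\qquad T_k=\sum_{n>k}\eta_n,\qquad L_a(u)=\frac{u}{1+au},\quad a,u\ge0.
\]
The maps $L_a$ are increasing, they decrease with $a$, and $L_a\circ L_b=L_{a+b}$. Each of \eqref{eq:cond} and \eqref{eq:criterion} implies $f_n''(1)<\infty$, so the lower bound in Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:lower}
\mu_{n-1}h_n(x)\ge\delta_n\mu_{n-1}+L_{\eta_n}(\mu_nx),\qquad x\in[0,1].
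\end{equation}
Dropping the term with $\delta_n$ and iterating, we obtain, whenever $T_k<\infty$,
\begin{equation}\label{eq:iterated}
\mu_kh_{k,n}(x)\ge L_{T_k}(\mu_nx),\qquad n\ge k,\quad x\in[0,1].
\end{equation}

\medskip\noindent{\it Sufficiency.}
Assume \eqref{eq:criterion}. By concavity, $\mu_{n-1}h_n(x)\le\delta_n\mu_{n-1}+\mu_nx$. Iterating this from $x=0$, and taking $x=1$ in \eqref{eq:iterated}, we get
\[
\mu_kx_k\le\sum_{n>k}\delta_n\mu_{n-1},\qquad\mu_ky_k\ge L_{T_0}\Big(\inf_n\mu_n\Big)>0.
\]
The first bound tends to $0$ as $k\to\infty$, and the second does not depend on $k$. Thus $x_k<y_k$ for large $k$, and $P[\tau_a=\infty]>0$ by \eqref{eq:gap}.

\medskip\noindent{\it Necessity.}
Assume \eqref{eq:cond} and $P[\tau_a=\infty]>0$, so that all $d_n$ are positive. With $m$, $B$ and $M$ as in Lemma~\ref{lem:bounds} for $f=f_n$, we have $E[X_{n1};X_{n1}\ge2]\le2E[X_{n1}-1;X_{n1}\ge1]=2(m-m/M)$. Hence \eqref{eq:cond} gives $B\le2c(M-1)$, and the upper bound in the lemma yields
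\begin{equation}\label{eq:upper}
\mu_{n-1}\big(h_n(x)-h_n(0)\big)\le L_{\eta_n/(4c)}(\mu_nx),\qquad x\in[0,1].
\end{equation}

First, by \eqref{eq:orbit} and concavity, $d_{n-1}=h_n(y_n)-h_n(x_n)\le h_n(d_n)-h_n(0)$. Applying \eqref{eq:upper} and taking reciprocals, we find
\[
\frac1{\mu_{n-1}d_{n-1}}\ge\frac1{\mu_nd_n}+\frac{\eta_n}{4c}.
\]
Summing these inequalities gives
\begin{equation}\label{eq:two}
\mu_n\ge\mu_nd_n\ge\mu_kd_k\quad\text{for }n\ge k,\qquad T_k\le\frac{4c}{\mu_kd_k}.
\end{equation}
For $k=0$ these are the first and the third conditions in \eqref{eq:criterion}.

Second, the concave function $h_{0,k}$ sends $x_k$ to $x_0$ and $y_k$ to $y_0$. Comparing its chords over $[0,x_k]$ and $[x_k,y_k]$, we see that $x_0-h_{0,k}(0)\ge x_kd_0/d_k$ (this is trivial if $x_k=0$). The left-hand side tends to $0$ by the definition of $x_0$. With $u_k=\mu_kx_k$, it follows from \eqref{eq:two} that
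\[
T_ku_k\le4c\,\frac{x_k}{d_k}\to0,\qquad k\to\infty.
\]

Finally, fix $k$ with $T_ku_k\le1/2$, and let $n>k$. Taking $x=x_n$ in \eqref{eq:iterated} gives $u_k\ge u_n/(1+T_ku_n)$, that is, $u_n(1-T_ku_k)\le u_k$. Hence $u_n\le2u_k$. Taking $x=x_n$ in \eqref{eq:lower} and using $L_a(u)\ge u-au^2$, we get
\[
\delta_n\mu_{n-1}\le u_{n-1}-u_n+\eta_nu_n^2\le u_{n-1}-u_n+4u_k^2\eta_n.
\]
Therefore $\sum_{n>k}\delta_n\mu_{n-1}\le u_k+4u_k^2T_k\le3u_k<\infty$, which is the remaining condition.
\end{Prf}

\begin{Prf}[Corollary \ref{cor:growth}]
We follow the idea, used for \cite[Theorem 2]{Kersting}, of comparing the probability of a positive limit with the probability of survival.

Let $W_n=Z_n/\mu_n$ if $Z_n\neq\Delta$, and $W_n=0$ otherwise. This is a non-negative supermartingale, so it has an a.s.\ finite limit $W$. We must show that extinction occurs a.s.\ on $G=\{\tau_\Delta=\infty,\,W=0\}$.

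Let $1-z_k$ be the probability that a family founded in generation $k$ avoids $\Delta$ and has size $o(\mu_n)$ as $n\to\infty$. Clearly $z_k\ge x_k$. Put $\lambda=\mu_kd_k$ and $t_n=\lambda/(\lambda+\mu_n)$. Since $1-t_n\ge e^{-\lambda/\mu_n}$, Fatou's lemma gives $1-z_k\le\liminf_nf_{k,n}(1-t_n)$. On the other hand, by \eqref{eq:iterated} and \eqref{eq:two},
\[
\frac1{\mu_kh_{k,n}(t_n)}\le\frac1\lambda+\frac1{\mu_n}+T_k\le\frac{2+4c}{\mu_kd_k},\qquad n\ge k.
\]
Hence $d_k\le(2+4c)z_k$, and $y_k=x_k+d_k\le(3+4c)z_k$.

By L\'evy's zero-one law, $(1-z_n)^{Z_n}=P[G\mid\F_n]\to1$ a.s.\ on $G$. So on this event $z_nZ_n\to0$, and therefore
\[
P[\tau_0<\infty\mid\F_n]=(1-y_n)^{Z_n}\ge1-y_nZ_n\to1.
\]
By the same law, $\tau_0<\infty$ a.s.\ on $G$.
\end{Prf}

\begin{thebibliography}{10}

\bibitem{Agresti}
A.~Agresti.
\newblock On the extinction times of varying and random environment branching processes.
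\newblock {\em Journal of Applied Probability}, 12(1):39--46, 1975.

\bibitem{BRZ}
D.~Bertacchi, P.~M. Rodriguez, and F.~Zucca.
\newblock Galton-Watson processes in varying environment and accessibility percolation.
\newblock {\em Brazilian Journal of Probability and Statistics}, 34(3):613--628, 2020.

\bibitem{Church}
J.~D. Church.
\newblock On infinite composition products of probability generating functions.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 19:243--256, 1971.

\bibitem{Iyer}
T.~Iyer.
\newblock Growth scales and uniform integrability of branching processes in varying environments.
\newblock Preprint, arXiv:2607.05332, 2026.

\bibitem{Kersting}
G.~Kersting.
\newblock A unifying approach to branching processes in a varying environment.
\newblock {\em Journal of Applied Probability}, 57(1):196--220, 2020.

\bibitem{KM}
G.~Kersting and C.~Minuesa.
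\newblock Defective Galton-Watson processes in a varying environment.
\newblock {\em Bernoulli}, 28(2):1408--1431, 2022. arXiv:2011.08949.

\bibitem{KV}
G.~Kersting and V.~Vatutin.
\newblock {\em Discrete Time Branching Processes in Random Environment}.
\newblock ISTE and Wiley, 2017.

\bibitem{Lindvall}
T.~Lindvall.
\newblock Almost sure convergence of branching processes in varying and random environments.
\newblock {\em The Annals of Probability}, 2(2):344--346, 1974.

\bibitem{SM}
S.~Sagitov and C.~Minuesa.
\newblock Defective Galton-Watson processes.
\newblock {\em Stochastic Models}, 33(3):451--472, 2017.

\bibitem{SZ}
S.~Sagitov and Y.~Zhumayev.
\newblock Galton-Watson theta-processes in a varying environment.
\newblock {\em Stochastics and Quality Control}, 39(1):25--39, 2024.

\end{thebibliography}

\end{document}
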